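\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\noise}{\mathrm{noise}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{The Traveling Salesman Problem for Lines:\\ the Exponent Two Is Optimal}
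\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumitrescu and T\'oth gave an $O(\log^3 n)$-approximation for a shortest tour
of $n$ lines in $\RR^d$, and asked how far this ratio can be lowered. Their
reduction, combined with recent algorithms for the group Steiner tree problem,
now gives $O(\log^2 n)$. We prove that the exponent $2$ is optimal in every
dimension $d\ge3$: for every $\eps>0$, a shortest tour of $n$ lines in $\RR^3$
cannot be approximated within $\log^{2-\eps}n$, unless NP has randomized
quasi-polynomial time algorithms. The lower bound extends to $k$-flats in
$\RR^d$ for all $1\le k\le d-2$.

\medskip
\noindent\textbf{\small Keywords}: Traveling salesman, lines, flats, group
Steiner tree, hardness of approximation, entropy, Latin hypercube.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{traveling salesman problem with neighborhoods}
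(TSPN)~\cite{AH94} consists of $n$ regions in $\RR^d$. A \emph{tour} is a closed
curve that meets all of them, and the goal is to find a tour of minimum length.
This paper is about the case in which the regions are lines.

\paragraph{Related work.}
For lines in the plane the problem is solvable in polynomial time~\cite{J02},
and hyperplanes in fixed dimension admit an approximation scheme~\cite{AFHS19}.
For lines in $\RR^d$, $d\ge 3$, Dumitrescu and T\'oth~\cite{DT16} gave a
reduction, with a constant-factor loss, to the group Steiner tree problem with
$n$ groups in a graph of polynomial size. Using~\cite{FRT04,GKR00} they obtained
the ratio $O(\log^3n)$. They asked whether it can be improved, and whether a
constant ratio is possible.

Antoniadis, Kisfaludi-Bak, Laekhanukit and Vaz~\cite{AKLV22} obtained
$O(\log^2n)$ in time $n^{O(\log\log n)}$ for fixed $d$. Recently Hajiaghayi and
Yun (see~\cite{BN26}) removed a logarithmic factor from the polynomial-time
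ratio for group Steiner tree, and Belgi and Nutov~\cite[Corollary~2]{BN26}
reached $O(\log^2g)$ for $g$ groups. Through the reduction of~\cite{DT16},
either result gives the ratio $O(\log^2 n)$ for lines in polynomial time, for
all $d$.

The published lower bounds are constants. It is NP-hard to approximate TSPN for
lines in $\RR^3$ within $1+\frac1{230000}$, and under the Unique Games
Conjecture the factor $2-\eps$ is hard in dimension $O(\log n)$~\cite{AKLV22}.
Halperin and Krauthgamer~\cite{HK03} proved hardness $\log^{2-\eps}n$ for group
Steiner tree, but two obstacles separate their instances from ours. Their groups
share many vertices, while two lines share at most one point. Moreover, a tour
may meet a line anywhere, and not only at the points intended by a reduction.

\paragraph{Our results.}
We determine the optimal exponent of the logarithm; see Table~\ref{table}.

\begin{theorem}\label{thm:main}
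Let $\eps>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}})$,
no algorithm approximates TSPN for $n$ lines in $\RR^3$ within a factor
$\log^{2-\eps}n$, even if it is randomized and runs in quasi-polynomial time.
\end{theorem}

\begin{corollary}\label{cor:flats}
The same holds for $k$-flats in $\RR^d$ whenever $1\le k\le d-2$, and for
segments in $\RR^3$.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Region type & Old hardness~\cite{AKLV22} & New hardness & Ratio~\cite{BN26,DT16}\\ \hline\hline
Lines in $\RR^d$, fixed $d\ge3$ & $1+\frac{1}{230000}$ & $\log^{2-\eps}n$ & $O(\log^2n)$\\ \hline
Lines in $\RR^{O(\log n)}$ & $2-\eps$ & $\log^{2-\eps}n$ & $O(\log^2n)$\\ \hline
$k$-flats, $2\le k\le d-2$ & APX-hard & $\log^{2-\eps}n$ & ---\\ \hline
\end{tabular}
\caption{Lower and upper bounds, under the assumptions stated in the text.}
\label{table}
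\end{table}

The two logarithmic factors have different sources. In
Sections~\ref{sec:tree} and~\ref{sec:few} we arrange lines along a tree of depth
$h$, where $h$ is nearly $\log n$ and every level has the same cost. This layout
is borrowed from~\cite{HK03}. In a yes-instance, $h$ units of length visit all
the lines. In a no-instance, one unit visits only about an $h^{-2}$ fraction of
them. A similar loss of a factor $h$ occurs for projections of random Cantor
sets~\cite{PS02}; here it has to be proved for every subtree that a tour might
choose. We do so by an entropy argument, using a gadget from
Section~\ref{sec:gadget}. Section~\ref{sec:hit} provides lines that are hard to
hit by points, and Section~\ref{sec:tspn} multiplies the two gaps.

\paragraph{Preliminaries.}
Logarithms are binary, and $[a]=\{1,\dots,a\}$. We write a nonhorizontal line as
$\zeta\mapsto o+\zeta u$, giving its horizontal position at height $\zeta$, and
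call $u$ its \emph{slope}. When two objects are compared, $\Delta x$ is the
difference of their values of $x$.

Entropy, mutual information and relative entropy are denoted by $\HH$,
$\mathrm I$ and $\KL$, and $U$ is a uniform distribution. For distributions
$f,f'$ on a finite set $\Omega$ we use the standard inequalities
$\|f-f'\|_1^2\le2\KL(f\|f')$, \ $\sum(\sqrt f-\sqrt{f'})^2\le\KL(f\|f')$, and
\begin{equation}\label{eq:fannes}
\HH(f)\ge(1-\|f-U\|_1)\log|\Omega|-1 .
\end{equation}

It is NP-hard to distinguish $5$-regular graphs that are $3$-colorable
(\emph{yes-instances}) from those in which every $3$-coloring leaves a fixed
positive fraction of the edges monochromatic
(\emph{no-instances})~\cite{FHKS02}. Fix such a graph with $N$ vertices. For an
integer $m$, a \emph{question} $(V,E,E')$ consists of an $m$-tuple $V$ of
vertices and two $m$-tuples of edges with $V_j\in E_j\cap E'_j$ for all $j$. A
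\emph{label} $a$ of $E$ is one of the $6^m$ ways to color each edge $E_j$
properly. It induces a vector $a|_V\in[3]^m$. By the parallel repetition
theorem~\cite{Raz98}, applied to the edge versus vertex game, there is a constant
$\vartheta<1$ with the following property. In a no-instance, for any
distributions $p_E$ on labels,
\begin{equation}\label{eq:raz}
\Pr[\,a|_V=a'|_V\,]\le\vartheta^m ,
\end{equation}
where the question is uniform, and $a\sim p_E$, $a'\sim p_{E'}$ are independent.
(The vertex player can sample $E'$ and $a'$ by himself.)

Fix $0<\eps<1/10$, and let $h$ be the least power of two that is at least
$(\log N)^{2/\eps}$. Put $\delta=h^{-2+4\eps}$. A quantity is \emph{moderate} if
it is at most $2^{O(h^{1+2\eps})}$. Constants may depend on $\eps$, and $N$ is
large. All constructions take quasi-polynomial time in $N$. The randomized ones
succeed with probability $1-o(1)$.

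\section{A Latin hypercube gadget}\label{sec:gadget}

Let $\pi_c:[s]^r\to[s]^{r-1}$ delete coordinate $c$. Its fibers are the
\emph{axis lines} of direction $c$, and $\pi_cf$ lists the sums of a function
$f$ over these lines. A \emph{transversal} is a set that meets every axis line
exactly once. We construct a set $X\subset[s]^r$ that splits into transversals
in a yes-instance. In a no-instance, a distribution on $X$ with nearly uniform
projections has much more entropy than a transversal. Permuting the colors to
obtain a partition is an idea from~\cite{FHKS02}, and local exchanges are
familiar from hardness proofs for Latin squares~\cite{Co84}.

\paragraph{Construction.}
Let $m$ be a constant, $k=6^m$ and $r=2k$. An \emph{item} is a question together
with a set $S\subset[3]^m$. It has $k$ \emph{slots}, numbered $0,\dots,k-1$: one
named $(E,a)$ for each $a$ with $a|_V\in S$, and one named $(E',a')$ for each
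$a'$ with $a'|_V\notin S$. By taking some items twice, we index the items by a
group $F=\ZZ_2^j$. A \emph{tie} is a pair of slots with the same name in
different items. Each item is in at most $n_0=O(1)$ ties.

Let $q$ be a large constant prime and $\cY=\{y\in\ZZ_q^r:\sum y_i=0\}$. The
characters of $\cY$ correspond to vectors $\xi\in\ZZ_q^r$ with $\xi_1=0$. Let
$\cW$ be spanned by those $\xi$ that have fewer than $k$ distinct entries. Its
dimension is $\kappa\le k^rq^{k-2}$. A nonzero $w\in\cW$ satisfies
$\|w\|_\infty^2\le\kappa\,\EE|w|^2$, so its support has at least
$q^{r-1}/\kappa$ points.

Call $I\subset\cY$ \emph{determining} if no nonzero $w\in\cW$ vanishes on $I$.
There are $2n_0$ disjoint determining sets of size $\kappa$ whose union has
minimum Hamming distance at least $4$. Indeed, add points one at a time, each
from the support of a nonzero $w\in\cW$ that vanishes on the current set. The
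distance condition excludes at most $2n_0\kappa r^3q^2<q^{r-1}/\kappa$ points.
Greedily assign one of these sets to each tie, so that ties sharing an item get
different sets.

Identify $[s]$ with $F\times\ZZ_q$, so $s=N^{O(1)}$. Write points of $[s]^r$ as
$(b,p)\in F^r\times\ZZ_q^r$, and let
\[
X^0=\Bigl\{(b,p):\ \sum b_i=0,\ \ \sum p_i\in\{0,\dots,k-1\}\Bigr\}.
\]
The sets $\{b\}\times\ZZ_q^r$ with $\sum b_i=0$ are \emph{boxes}. Each axis line
meets exactly one box. For $y\in\cY$, the point $(b,y+\alpha e_1)$ represents
slot $\alpha$ of item $b_1$.

Consider a tie between slot $\alpha$ of item $z$ and slot $\alpha'$ of item
$z'$, and put $t=z+z'$. For each $y$ in the set assigned to the tie, and each box
$b$ with $b_1=z$, form the cube
\[
\{(z,y_1+\alpha),(z',y_1+\alpha')\}\times\prod_{i=2}^r\{(b_i,y_i),(b_i+t,y_i)\}.
\]
Its \emph{even} vertices (with an even number of second choices) lie in $X^0$
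and represent the tied slots. Its odd vertices lie outside $X^0$. Any vertex
determines the tie and the cube, so distinct cubes are disjoint. We obtain $X$
from $X^0$ by replacing the even vertices of every cube by the odd ones.

\begin{lemma}\label{lem:gadget}
Every axis line contains exactly $k$ points of $X$ and of $X^0$. In a
yes-instance, both sets are unions of $k$ transversals. For every constant $A$,
if $m$ is large enough, then in a no-instance every distribution $f$ on $X$
satisfies
\[
\HH(f)\ge(r-1)\log s+A-O(\log s)\sum_{c=1}^r\|\pi_cf-U\|_1 .
\]
\end{lemma}

\begin{proof}
An axis line that meets a cube contains one even and one odd vertex, which gives
the first claim. In a yes-instance, apply the $k$ elements of $S_3^m$ to a proper
coloring. Each of them selects one slot in every item, and every name is selected
by exactly one of them. This splits $X^0$ into $k$ transversals. All even
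vertices of a cube lie in the same transversal, so $X$ splits too.

Now take a no-instance, and put $\eta=\sum_c\|\pi_cf-U\|_1$. We may assume that
$\eta$ is below a small constant depending on $m$, since otherwise the bound is
trivial. Multiply $f$ by $s^{r-1}$. Let $\err(b)$ be the total deviation from $1$
of the sums of $f$ on the axis lines meeting box $b$. Its average is $O(\eta)$.

Let $f_b(p)=f(b,p)$ if $(b,p)\in X$. For a removed point $(b,p)$, let $o_c$ be
its neighbor in direction $c$ in its cube, and set $f_b(p)=f(o_1)$. Within the
box, the plane through $p$ in directions $1$ and $c$ contains no other removed
point. Summing over its lines in each of the two directions gives
$|f(o_1)-f(o_c)|\le\err(b)$. So all line sums of $f_b$ are $1\pm2\err(b)$.

Write $f_{b,\alpha}(y)=f_b(y+\alpha e_1)$. If the line sums were exactly $1$, we
would have $\sum_\alpha f_{b,\alpha}(y+\alpha(e_c-e_1))=1$ for all $y$ and $c$.
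For $\xi\ne0$, the polynomial
$\sum_{\alpha<k}\widehat{f_{b,\alpha}}(\xi)x^\alpha$ would then vanish at every
$e^{2\pi i\xi_c/q}$, and so $f_{b,\alpha}\in\cW$. This linear system has constant
size. Hence in general $f_{b,\alpha}$ is within $O(\err(b))$ of $\cW$.

For a tie as above, put $b'=b+t(e_1+e_r)$. The removed points $(b,y+\alpha e_1)$
and $(b',y+\alpha'e_1)$ have a common neighbor in their cube. Therefore
$|f_{b,\alpha}-f_{b',\alpha'}|=O(\err(b)+\err(b'))$ on a determining set, and
consequently on all of $\cY$.

Fix $y\in\cY$ and $b_2,\dots,b_{r-1}$. This leaves one box $b$ for each item $z$.
Let $\eta'$ be the average error of these boxes, and put
$x_{z,\alpha}=f_{b,\alpha}(y)$. These are the values of $f$ on a line of
direction $1$. For each $E$, normalize the values of one item with $E'=E$ to a
distribution $p_E$. Up to an average error $O(\eta')$ per item, a slot named
$(E,a)$ has value $p_E(a)$, and the slots of an item sum to $1$. All sets $S$
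occur, so the laws of $a|_V$ under $p_E$ and $p_{E'}$ are $O(\eta')$-close on
average. By~\eqref{eq:raz}, $\EE(\max_ap_E(a))^2\le\vartheta^m+O(\eta')$. The
average of $\max_\alpha x_{z,\alpha}$ is thus at most
$4\sqrt{\vartheta^m+O(\eta')}+O(\eta')$.

Average over $y$ and $b_2,\dots,b_{r-1}$, and undo the scaling. For large $m$ and
small $\eta$, the maxima of $f$ on the lines of direction $1$ sum to at most
$2^{-A}$. Hence $\HH(f)\ge\HH(\pi_1f)+A$, and~\eqref{eq:fannes} completes the
proof.
\end{proof}

\paragraph{A random array of gadgets.}
Set $A=3/\eps$, and fix $m,k,r$ so that Lemma~\ref{lem:gadget} holds with $2A+4$
in place of $A$. A \emph{random variant} is obtained by choosing $X$ or $X^0$
with equal probability, and applying an independent uniform permutation of $[s]$
in each coordinate. Let $X_z$, $z\in\ZZ_Z$, be independent random variants.

Given $0<\gamma<1$, call $g:\ZZ_Z\to[-1,1]$ \emph{flat} if all its Fourier
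coefficients $\hat g(\xi)=\EE_z\, g(z)e^{-2\pi i\xi z/Z}$, including $\hat g(0)$,
have modulus at most $\gamma$. Let $\mu$ be the law of a triple $(z,\eta,a)$,
where $a\in X_z$ and $\eta$ is arbitrary side information. A \emph{test} is a
function $g(z,\eta,e)$ that is flat in $z$ for all fixed $\eta$ and $e$. Define
\[
\noise_c(\mu)=\max_{\text{tests }g}\ \EE_\mu\, g(z,\eta,\pi_ca).
\]
The next lemma says that noise is the only way to avoid the extra entropy.

\begin{lemma}\label{lem:array}
There is a constant $C$ such that if $Z\ge(s/\gamma)^C$, then in a no-instance,
with probability $1-o(1)$, every such $\mu$ satisfies
\[
\HH_\mu(a\mid z,\eta)\ge(r-1)\log s+A-O(\log s)\sum_c\noise_c(\mu).
\]
\end{lemma}

\begin{proof}
By conditioning we may ignore $\eta$. Let $\chi=(\chi_1,\dots,\chi_r)$ be real
functions on $[s]^{r-1}$. Put $\|\chi\|=\sum_c\|\chi_c\|_1$ and
$\osc(\chi)=\sum_c\|\chi_c-\EE\chi_c\|_1$. Let $\dist(\chi,X')$ be the minimum of
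$\sum_c\|\chi_c-\pi_cf\|_1$ over real functions $f$ supported on $X'$. We first
show that for a random variant $X'$ and a constant $C_1$,
\begin{equation}\label{eq:osc}
\osc(\chi)\le C_1\,\EE\,\dist(\chi,X').
\end{equation}

In a permuted copy of $X^0$, a box is a product $I_1\times\dots\times I_r$ of
independent uniform $q$-subsets of $[s]$. Let $A_c$ be the mean of $\chi_c$ on
$\prod_{c'\ne c}I_{c'}$. For the projections of a function supported on this
copy, all $A_c$ are equal. Hence $\EE|A_c-A_{c'}|\le\beta$, where
$\beta=2s^{1-r}\EE\,\dist(\chi,X')$. Since $A_{c'}$ does not depend on $I_{c'}$,
resampling $I_{c'}$ changes $A_c$ by at most $2\beta$ on average. So
$\EE|A_c-\EE A_c|\le2r\beta$.

The expectation of $A_c$, given that $\prod_{c'\ne c}I_{c'}$ contains $e$, is
$(\mathsf T^{\otimes(r-1)}\chi_c)(e)$. Here
$\mathsf T=\theta\,\mathrm{Id}+(1-\theta)\EE$ and
$\theta=\frac{s-q}{q(s-1)}\ge\frac1{2q}$. The inverse of $\mathsf T$ has norm at
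most $4q$ on $L^1$. Thus $\EE|\chi_c-\EE\chi_c|\le(4q)^{r-1}2r\beta$, which
is~\eqref{eq:osc}.

The function $\Psi_z(\chi)=\osc(\chi)-C_1\dist(\chi,X_z)$ is positively
homogeneous and $O(1)$-Lipschitz, and its expectation over $X_z$ is nonpositive.
Call a map $z\mapsto\chi^z$ \emph{simple} if the moduli of the Fourier
coefficients of its $rs^{r-1}$ coordinates sum to at most $r/\gamma$. With
probability $1-o(1)$,
\begin{equation}\label{eq:simple}
\EE_z\Psi_z(\chi^z)\le1/s\quad\text{for all simple maps.}
\end{equation}
To see this, let $\theta'$ be a large constant power of $\gamma/s$. Deleting the
coefficients smaller than $\theta'$ changes each coordinate by at most
$\sqrt{r\theta'/\gamma}$ in root mean square, and leaves at most
$r/(\gamma\theta')$ coefficients. Rounding these gives a set of
$\exp((s/\gamma)^{O(1)}\log Z)$ maps that approximates every simple map within
$o(1/s)$ in $\EE_z\|\cdot\|$. By Hoeffding's inequality, each of them violates
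the bound $1/(2s)$ with probability $\exp(-\Omega(Z\gamma^2/s^2))$. A union bound
proves~\eqref{eq:simple}. Likewise, with probability $1-o(1)$, the function that
is $1$ when $X_z$ comes from $X$ and $-1$ otherwise is flat.

Now fix $\mu$ and put $\nu=\sum_c\noise_c(\mu)\le r$. Let $\mu^z$ be the tuple of
projections of $\mu(z,\cdot)$. The flat functions form the unit ball of the norm
$\max(\|g\|_\infty,\|\hat g\|_\infty/\gamma)$. The dual of a maximum of two norms
is the infimal convolution of their duals (see~\cite{Go10} for this method).
Applied to each coordinate, this gives a simple map with
$\sum_z\|\mu^z-\chi^z/Z\|\le\nu$. As $\dist(\mu^z,X_z)=0$,
\[
\sum_z\osc(\mu^z)=\sum_z\Psi_z(\mu^z)\le1/s+O(\nu).
\]
Under $\mu$, the variant $X_z$ comes from $X$ with probability at least
$(1-\nu)/2$. Apply Lemma~\ref{lem:gadget} to the law of $a$ given such a $z$,
apply~\eqref{eq:fannes} to the law of $\pi_1a$ given any other $z$, and average.
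\end{proof}

\section{A tree of lines}\label{sec:tree}

In this section and the next we prove the following statement, which is the main
step toward Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:tree}
One can construct a moderate integer $P$, an integer $W$ with
$h^{1+3\eps}\le\log W=O(h^{1+4\eps})$, and a multiset $\cL$ of $W^{1.4+o(1)}$
lines $\zeta\mapsto o+\zeta u$ in $\RR^3$, where $|o|\le W$, $|u|\le2$ and
$u\in P^{-1}\ZZ^2$, with the following properties.
\begin{itemize}\itemsep0pt
\item[\rm(i)] In a yes-instance, some connected network of length $O(hW^{1.4})$
contains the origin and meets every line at a height in $[0,1]$.
\item[\rm(ii)] In a no-instance, a curve of length at most $\ell$, where
$\ell\ge1$, comes within distance $1/P$ of at most a $\delta\ell/W^{1.4}$
fraction of $\cL$.
\item[\rm(iii)] Each slope belongs to at most a $2^{-h^{1+\eps}}$ fraction of
$\cL$. A curve of length at most $\ell$, where $\ell\ge1$, meets an
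$O(\ell/W^{1.4})$ fraction of the lines with that slope.
\end{itemize}
\end{proposition}

Note that every moderate quantity is $W^{o(1)}$.

\paragraph{Positions and parameters.}
Let $R=O(\log h)$ be the least power of two with $(1-r^{-r}/2)^R\le h^{-2r-1}$,
and let $L=\lceil\eps\log h\rceil$. Split the \emph{positions} $1,\dots,h$ into
$R$ equal intervals, called \emph{epochs}. Split each epoch into $h/(R2^L)$
\emph{windows} of length $2^L$. In the window ending at $i'$, the $L$ positions
$i'+1-2^j$, $0\le j<L$, are \emph{active}; the others are \emph{passive}. If $p$
is active in this window, then
\begin{equation}\label{eq:gap}
p-j>i'-p\quad\text{for every active position }j<p .
\end{equation}
We append a position $h+1$, whose digits are defined as for a passive position of
the last epoch. We also use \emph{upper} positions $-h'<i\le0$, where
$h'=\lceil h^{1+2\eps}\rceil$. Put
\[
T=rs+k,\qquad \gamma=(h^3T)^{-2R2^L},\qquad Q=\lceil(s/\gamma)^C\rceil,\qquad
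Z=h^3TQ,\qquad D=R(r+1),
\]
and fix an array $(X_z)$ as in Lemma~\ref{lem:array}, with $C\ge1$. Let
$\cB=\ZZ^D\cap[-Z^3,Z^3]^D$ and $\Theta=|\cB|^{10}$. Choose a multiple $M$ of
$ks^{r-1}Z^D$ in $[\Theta^{10},2\Theta^{10}]$, and put
\[
\rho=M^{-10},\qquad\Lambda=M^7\Theta^2,\qquad P=\rho^{-h-2},\qquad W=\rho^{-h'}.
\]
Then $h^\eps\le\log(1/\gamma)\le\log Q\le\log M=O(h^{1.5\eps}\log^2h)$.

\paragraph{Types and digits.}
A vector of $\ZZ^D$ has, for each epoch $l$, a \emph{block} in $\ZZ^r$ and one
\emph{shift coordinate}. A \emph{type} is a triple $(B,\mathbf c,v)$, where
$B\subsetneq[R]$, $\mathbf c\in[r]^R$, and $v=(v_1,\dots,v_h)\in\cV=([Q]^R)^h$.
It defines vectors $d_0,\dots,d_h\in\ZZ^D$ as follows. For $l\notin B$, block $l$
of $d_0$ is the unit vector $e_{\mathbf c_l}$, and shift coordinate $l$ of $d_j$
is $v_{j,l}$ for $j\ge1$. All other entries are zero. We set $v_j=0$ and $d_j=0$
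for $j>h$.

A line of this type is specified by a \emph{digit}
$(x_i,g_i)\in\ZZ^D\times\ZZ^2$ at each position. At an upper position, $x_i=0$
and $g_i$ is any point of the grid $\{0,\dots,M^7-1\}^2$. At a position in epoch
$l$, the entries of $x_i$ outside block $l$ are arbitrary in $[Z]$. Block $l$ is
zero at a passive position. At an active position it is
\begin{itemize}\itemsep0pt
\item for $l\notin B$ and $c=\mathbf c_l$: any $a\in\ZZ^r$ with
$\pi_ca\in[s]^{r-1}$ and $-\Sigma(a)\in[k]$;
\item for $l\in B$: any $a\in X_z$, where $z$ is shift coordinate $l$ of $x_i$,
modulo $Z$.
\end{itemize}
Here $\Sigma(a)$ is the sum of the entries of $a$. Both cases allow $ks^{r-1}$
blocks. For $i\ge1$, the point $g_i$ ranges over an initial part of a unit-step
Hamiltonian path of the grid starting at $0$. We choose its size so that there
are exactly $1/\rho$ digits at position $i$. Every type thus has
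$W^{1.4}\rho^{-h-1}$ lines, and the number of types is moderate.

A \emph{node} of level $i$ is a sequence $(t_j,y_j,g_j)_{j\le i}$, where
$t_j\in\ZZ$, $y_j\in\ZZ^D$, $|t_j|\le2Z$, $\|y_j\|_\infty\le2Z^2$, and $g_j$ is
in the grid. Its prefixes are its ancestors. A line \emph{passes through} this
node if it has the same points $g_j$, and
\begin{equation}\label{eq:pass}
y_j=x_j+\sum_{j'\le j}t_{j'}\,d_{j-j'}\qquad\text{for all }j\le i .
\end{equation}
A node and a type determine the digits of the line up to position $i$.

The ingredients have separate roles. The letter $\mathbf c_l$ chooses a direction
in the gadgets of epoch $l$. The types with $l\in B$ check that a node uses only
points of the gadgets. The vectors $v_j$ make different nodes on one line see
different parts of the array.

\paragraph{Embedding in $\RR^3$.}

\begin{lemma}\label{lem:phi}
One can construct a $2\times D$ matrix $\phi$, with entries in
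$[0,1/D]\cap\rho^2\ZZ$, such that for all linearly independent $x,x'\in\cB$:
\begin{itemize}\itemsep0pt
\item[\rm(a)] $|\det(\phi x,\phi x')|\ge1/\Theta$, and consequently
$1/\Theta\le|\phi x|\le\Theta$;
\item[\rm(b)] if $x,x'\in\{0,\pm1\}^D$, then no nonzero point of
$\ZZ^4\cap[-M^7,M^7]^4$ is within distance $M^{-2.4}$ of the line
$\RR\cdot(\phi x,\phi x')$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly in $[0,1/D]$. The vector
$(\phi x,\phi x')$ lies in $[-Z^3,Z^3]^4$ and has density at most $D^4$. Its
determinant is smaller than $2/\Theta$ in modulus with probability
$O(D^4Z^9\Theta^{-1/2})=o(|\cB|^{-2})$. In (b) this vector has norm at most $2$.
So its span passes within $2M^{-2.4}$ of a given lattice point $g$ with
probability $O(D^4M^{-7.2}|g|^{-3})$. The sum over $g,x,x'$ is
$O(9^DD^4M^{-0.2})=o(1)$. Rounding the entries down to multiples of $\rho^2$
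loses less than the spare factors $2$.
\end{proof}

The multiset $\cL$ contains, for every type and every choice of digits, the line
with
\[
o=\sum_i\rho^i(\Lambda\phi x_i+g_i),\qquad u=\sum_{j=0}^h\rho^j\phi d_j .
\]
We place a node of level $i$ at horizontal position
$\sum_{j\le i}\rho^j(\Lambda\phi y_j+g_j)$ and height
$\Lambda\sum_{j\le i}\rho^jt_j$. Suppose a line passes through a node of level
$i-1$ placed at $(\mathbf x,\zeta)$. At height $\zeta+\rho^i\tau$ its horizontal
position is
\begin{equation}\label{eq:position}
\mathbf x+\sum_{j\ge i}\rho^j(\Lambda\phi\tilde x_j+g_j)+\rho^i\tau u,
\qquad \tilde x_j=x_j+\sum_{j'<i}t_{j'}d_{j-j'} .
\end{equation}
Here $\|\tilde x_j\|_\infty\le Z^2$, and $x_j,g_j$ are zero for $j>h+1$.

We have $\Lambda/\Theta>4M^7$ and $\rho\Lambda\Theta^3\le M^{-2.5}$. Comparing
two expansions at the first position where they differ therefore gives these
facts:
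\begin{itemize}\itemsep0pt
\item[(F1)] Distinct nodes of level $i$ are at least $\rho^i/2$ apart. The
descendants of such a node are within $\rho^i/100$ of it.
\item[(F2)] Distinct lines of one type are at horizontal distance at least
$\rho^{h+1}/2$. So a ball of radius $\rho^{h+1}/50$ meets at most one of them.
\item[(F3)] The slope determines $d_0,\dots,d_h$.
\end{itemize}
Since $B\ne[R]$, (F3) shows that a slope belongs to at most a $Q^{-h}$ fraction
of the types. Together with (F2), this proves Proposition~\ref{prop:tree}(iii).

\paragraph{Proof of Proposition~\ref{prop:tree}(i).}
Split every $X_z$ into transversals numbered $1,\dots,k$. Select all nodes of
level at most $h+1$ of the following form. Each $g_j$ is in its allowed range. At
upper positions, $t_j=0$ and $y_j=0$. In epoch $l$, the entries of $y_j$ outside
block $l$ are in $[Z+hTQ]$. At a passive position, block $l$ and $t_j$ are zero.
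At an active position, block $l$ is a point $a\in X_z$, where $z$ is shift
coordinate $l$ of $y_j$ modulo $Z$, and $t_j=\Sigma(a)+\sigma$, where $\sigma$ is
the number of the transversal containing $a$.

Every line passes through a selected node of each level, by induction. Only an
active position needs an argument. There $z$ is determined by the line and the
earlier $t_{j'}$. If $l\in B$, take $a$ to be block $l$ of $x_j$. Otherwise, this
block prescribes $\sigma$ and $\pi_ca$ through~\eqref{eq:pass}, and transversal
$\sigma$ contains exactly one suitable $a$.

At each position $j\ge1$ there are at most
$\rho^{-1}(1+h^{-2})^D\le\rho^{-1}e^{1/h}$ choices. So level $i\ge0$ has
$O(W^{1.4}\rho^{-i})$ selected nodes. Join a node of level $i-1$ to its children
as follows. Use one segment of length $O(\rho^i\Lambda\Theta)$ for each of the at
most $\Theta$ pairs $(t_i,y_i)$, and continue along the grid path, with steps
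$\rho^i$. A level $i\ge1$ costs $O(W^{1.4})$ in total, and a level $i\le0$ costs
$O(W^{1.4}M^{4i})$.

By~\eqref{eq:position}, a line through a node of level $h+1$ is displaced from it
horizontally by a finite sum $\sum_{j>h+1}\rho^j\Lambda\phi\tilde x_j$. All such
displacements are reached by a tree of length
$\sum_{j\ge1}\Theta^j\rho^{h+1+j}\Lambda\Theta=o(\rho^{h+1})$. Attaching these
trees adds $o(W^{1.4})$. All heights used are in $[0,1]$. \qed

\section{Short curves meet few lines}\label{sec:few}

In this section we prove Proposition~\ref{prop:tree}(ii). We first replace the
curve by a tree of nodes, and then show that a cheap tree serves few lines.

\subsection{From curves to trees}

Call a ball of radius $\rho^{h+1}/50$ \emph{heavy} if the lines meeting it have
at least three values of $d_0$.

\begin{lemma}\label{lem:heavy}
All lines meeting a heavy ball pass through a common node of level $h$. For each
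$i\le h$, the center of the ball is within $\rho^i/100$ of the ancestor of level
$i$.
\end{lemma}

\begin{proof}
Start with the empty node. Suppose all the lines pass through a node of level
$i-1$, where $i\le h+1$, and write the height of the center as
in~\eqref{eq:position}. For two of the lines,
\begin{equation}\label{eq:two}
|\Lambda\phi\Delta\tilde x_i+\Delta g_i+\tau\phi\Delta d_0|
=O\bigl(\rho\Theta(\Lambda+|\tau|)+\rho^{h+1-i}\bigr).
\end{equation}
A pair with $\Delta d_0\ne0$ gives $|\tau|=O(\Lambda\Theta^2)$. This proves the
distance bound for level $i-1$. If $i\le h$, it also makes the right side
of~\eqref{eq:two} $O(M^{-2.5})$.

Let $i\le h$ and $\Delta d_0\ne0$. Taking the determinant with $\phi\Delta d_0$
gives $\Lambda|\det(\phi\Delta\tilde x_i,\phi\Delta d_0)|=O(M^7)$. By
Lemma~\ref{lem:phi}(a), $\Delta\tilde x_i=-t\Delta d_0$ for some $t$. Some block
entry of $\Delta d_0$ is $\pm1$, and $\tilde x_i$ has the same blocks as $x_i$.
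So $t$ is an integer and $|t|\le2Z$. Now
\[
|\Delta g_i+(\tau-\Lambda t)\phi\Delta d_0|=O(M^{-2.5}).
\]
Hence $|\tau-\Lambda t|=O(M^7\Theta)<\Lambda/2$, and $t$ is the same for all such
pairs. Take a third line with a third value of $d_0$. Three distinct $0/1$
vectors are not collinear, so Lemma~\ref{lem:phi}(b) gives $\Delta g_i=0$. Thus
any two lines with different $d_0$, and therefore all the lines, agree on $g_i$
and on $y_i=\tilde x_i+td_0$. Extend the node by $(t,y_i,g_i)$.
\end{proof}

Give all lines equal \emph{weight}, with total weight $W^{1.4}$. The lines
through one node of level $i\ge0$ have weight at most $\rho^i$.

\begin{lemma}\label{lem:entropy}
Consider a no-instance. Let $\cT$ be a set of nodes of level $h$ (leaves)
together with their ancestors, with $N_i$ nodes of level $i$. If
$\sum_{i=0}^hN_i\rho^i\le\ell$, then the lines through the leaves have weight at
most $\delta\ell/\log h$.
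\end{lemma}

\paragraph{Proof of Proposition~\ref{prop:tree}(ii).}
Cover the $(1/P)$-neighborhood of the curve by $O(\ell\rho^{-h-1})$ balls of
radius $\rho^{h+1}/50$ centered on the curve. The vector $d_0$ determines $B$. So
by (F2) the balls that are not heavy meet lines of total weight
$O(2^{-R}\ell)=o(\delta\ell)$.

Let $\cT$ consist of the nodes that Lemma~\ref{lem:heavy} assigns to the heavy
balls, and their ancestors. Around each node of level $i$ draw the spherical
shell with radii $\rho^i/10$ and $\rho^i/5$. By (F1) all these shells are
disjoint. If $N_i\ge2$, the curve crosses every shell of level $i$. Hence
$\sum_{i=0}^hN_i\rho^i\le10\ell+2$. By Lemma~\ref{lem:entropy}, the heavy balls
also meet lines of weight $o(\delta\ell)$. \qed

\subsection{The entropy argument}

We now prove Lemma~\ref{lem:entropy}. Position $h+1$ plays no role, so we
identify lines that differ only there. Suppose the weight exceeds $2\ell/K$,
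where $K=2\delta^{-1}\log h$. Note that $h\le K\le h^2$. We show that the gadgets
along a typical branch of $\cT$ have little noise. By Lemma~\ref{lem:array} the
branch then has more entropy than $\cT$ can hold.

\paragraph{Step 1: choosing $r$ directions.}
Call a line \emph{good} if it passes through a leaf, and through at most $K$
nodes of $\cT$ of levels $0,\dots,h$. By Markov's inequality, good lines have
weight at least $\ell/K$. A type is \emph{good for} a leaf if a good line of this
type passes through the leaf. Put $\bar N=\ell\rho^{-h}$, so that
$N_i\le\bar N\rho^{h-i}$. Summed over the leaves, the fractions of good types add
up to at least $\bar N/K$.

Choose $B$, $v$ and $r$ words $\mathbf c^1,\dots,\mathbf c^r$ independently and
uniformly. By convexity, the expected number of leaves for which all $r$ types
$(B,\mathbf c^c,v)$, $c\in[r]$, are good is at least
$\bar NK^{-r}\ge\bar Nh^{-2r}$.

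Call an epoch $l$ \emph{certified} for a leaf if some line through the leaf has
$l$ in its set $B$. If the $r$ types are good, then all epochs in $B$ are
certified. For a fixed leaf, consider the event that all epochs in $B$ are
certified, but no certified $l\notin B$ has
$(\mathbf c^1_l,\dots,\mathbf c^r_l)=(1,\dots,r)$. Its probability is at most
$2(1-r^{-r}/2)^R\le2h^{-2r-1}$; the factor $2$ accounts for the condition
$B\ne[R]$.

By averaging, we can fix $B$, an epoch $l\notin B$, and words with
$\mathbf c^c_l=c$, so that
\begin{equation}\label{eq:dense}
|\cG|\ge h^{-2r-1}\bar N|\cV| .
\end{equation}
Here $\cG$ is the set of pairs $(Y,v)$ such that $l$ is certified for the leaf
$Y$ and all $r$ types are good for $Y$. From now on $(Y,v)$ is uniform on $\cG$.
Let $Y_i$ be the ancestor of $Y$ of level $i$, and let $\lambda^c_j$ be digit $j$
of the line of the $c$-th type through $Y$. Let epoch $l$ be the interval
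$(i_0,i_1]$.

\paragraph{Step 2: the available entropy.}
Since $\HH(Y)\le\log\bar N$, inequality~\eqref{eq:dense} gives
$\mathrm I(Y;v)=O(\log h)$. A good line has at most $K$ leaves, and
$\HH(Y_{i_0})\le\log(\bar N\rho^{h-i_0})$. Hence
\[
\HH(\lambda^c_{>i_0}\mid Y_{i_0},v)\ge\HH(Y,v)-\log K-\HH(Y_{i_0},v)
\ge(h-i_0)\log(1/\rho)-O(\log h).
\]
Put $\beta^c_j=\log(1/\rho)-\HH(\lambda^c_j\mid Y_{i_0},v,\lambda^c_{<j})\ge0$.
By the chain rule,
\begin{equation}\label{eq:budget}
\sum_{j>i_0}\beta^c_j=O(\log h),\qquad
\sum_{j>i_0}\mathrm I(Y_j;v\mid Y_{j-1})=O(\log h).
\end{equation}
Given $v$ and $\lambda^c_{\le i}$, the node $Y_i$ has at most $K$ values. In
particular,
\begin{equation}\label{eq:upper}
\HH(Y_{i_1}\mid Y_{i_0},v)\le(i_1-i_0)\log(1/\rho)+\log K .
\end{equation}

\paragraph{Step 3: what the $r$ lines have in common.}
For $j$ in epoch $l$, let $(t_j,y_j,g_j)$ be the $j$-th term of $Y$. Let $a_j$ be
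block $l$ of $y_j$, and put $\sigma_j=t_j-\Sigma(a_j)$. At a passive position,
\eqref{eq:pass} gives $a_j=t_je_c$ for every $c$, so $t_j=0$ and $a_j=0$. At an
active position, $\sigma_j\in[k]$. Also $a_j\in X_z$, where $z$ is shift
coordinate $l$ of $y_j$, because $l$ is certified.

For $l'\ne l$, let $y_j^{l'}$ be block $l'$ of $y_j$, and let $d^{c,l'}$ be block
$l'$ of $d_0$ for the $c$-th type. Let $J_j$ consist of $g_j$, $\sigma_j$, the
shift coordinates of $x_j$ (which are the same for the $r$ lines), and the
vectors
\[
y_j^{l'}-\sum_{c'}a_{j,c'}\,d^{c',l'}\pmod Z\qquad(l'\ne l).
\]
In terms of the digit of the $c$-th line, this vector equals
$x_j^{l'}+\sigma_jd^{c,l'}+\sum_{c'\ne c}a_{j,c'}(d^{c,l'}-d^{c',l'})$. Block $l$
of that digit corresponds bijectively to $(\sigma_j,\pi_ca_j)$. So for active
$j$, the map $\lambda^c_j\mapsto(J_j,\pi_ca_j)$ is a bijection from the $1/\rho$
digits onto $\cJ_j\times[s]^{r-1}$, where $\cJ_j$ is the product of the ranges of
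the components of $J_j$. For passive $j$, the map $\lambda_j^c\mapsto J_j$ is a
bijection onto $\cJ_j$.

Let $p$ be active in a window of epoch $l$ ending at $i'$. Write
$(J_p,\dots,J_{i'})=(\omega,\eta)$, where $\omega$ lists the shift coordinates
with index outside $B$, modulo $Z$. If $Y_{p-1}=b$, put
$\omega'=\omega+\theta_b$. The entries at position $j$, restricted to indices
outside $B$, are
\begin{equation}\label{eq:shift}
\theta_{b,j}=\sum_{j'<p}t_{j'}v_{j-j'},\qquad
\omega'_j=(\text{shift coordinates of }y_j)-\sum_{p\le j'<j}t_{j'}v_{j-j'} .
\end{equation}
Thus $(\omega',\eta,a_p)$ is a function of $Y_{i'}$ and $v_1,\dots,v_{i'-p}$. One
entry of $\omega'$ is the index $z$ with $a_p\in X_z$. We regard its other
entries and $\eta$ as side information. Let $\mu^p_{b,v}$ be the law of
$(\omega',\eta,a_p)$ given $Y_{p-1}=b$ and $v$.

\paragraph{Step 4: the noise is small.}
We claim that for each $c$, summing over the active positions of epoch $l$,
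\begin{equation}\label{eq:noise}
\sum_p\EE\,\noise_c(\mu^p_{Y_{p-1},v})=O(\sqrt K\log h).
\end{equation}
The reason is that the digits of a line are almost uniform, while the noises of
different nodes on it cannot cancel.

Fix $p$ and $c$. Let $\bar\mu_{b,v}$ be the law of the same function
$(\omega',\eta,a_p)$ when $v$ is held fixed but $Y_{i'}$ is drawn conditionally
on $Y_{p-1}=b$ only. By data processing,
\begin{equation}\label{eq:bar}
\EE\,\KL(\mu^p_{Y_{p-1},v}\,\|\,\bar\mu_{Y_{p-1},v})\le
I_p:=\mathrm I(Y_{i'};v\mid Y_{p-1}).
\end{equation}
Choose a test $g_b$ attaining $\nu_b=\noise_c(\bar\mu_{b,v})$. The law
$\bar\mu_{b,v}$ depends on $v$ only through $v_1,\dots,v_{i'-p}$, and we choose
$g_b$ to do so too. Substitute $\omega'=\omega+\theta_b$. This gives a function
$g_b^*$ and a distribution $\bar\mu_b^*$ on the product space of all triples
$(\omega,\eta,\pi_ca_p)$. Let $F_b$ be the density of $\bar\mu^*_b$ with respect
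to $U$, replaced by $0$ wherever it exceeds $h^{10}$.

\smallskip
\emph{Different nodes are nearly orthogonal.}
We show that, with probability $1-o(h^{-6})$, any two distinct possible values
$b,b'$ of $Y_{p-1}$ that descend from $Y_{i_0}$ and lie on the $c$-th line satisfy
\begin{equation}\label{eq:orth}
|\EE_U\,g_b^*g_{b'}^*|\le h^{-10},\qquad|\EE_U\,g_b^*F_{b'}|\le h^{-10}.
\end{equation}
Call two such descendants of a common node of level $i_0$ \emph{aligned} if they
have the same grid points and $\Delta y_j=\sum_{j'\le j}\Delta t_{j'}d_{j-j'}$
for all $j<p$. A line of the $c$-th type through $b$ passes through $b'$ exactly
when they are aligned. Distinct aligned nodes have a first position $j_0$ with
$\Delta t_{j_0}\ne0$, and it is active by Step~3.

Alignment depends only on $v_1,\dots,v_{p-1-j_0}$. Fix these vectors.
By~\eqref{eq:gap}, this also fixes the tests and the laws $\bar\mu$ of both
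nodes. Each expectation in~\eqref{eq:orth} is then a function of
$\theta_b-\theta_{b'}$ alone. For fixed $\eta$ and $\pi_ca_p$, all Fourier
coefficients of $g_b$ in the variable $\omega'$ have modulus at most $\gamma$. By
Parseval's identity, each of the two functions has mean square at most
$\gamma^2h^{20}$. So at most a $2\gamma^2h^{40}$ fraction of all shifts
violate~\eqref{eq:orth}.

By~\eqref{eq:shift}, the entry of $\theta_b-\theta_{b'}$ at position $j$ is
$\Delta t_{j_0}v_{j-j_0}$ plus terms with smaller indices. Since
$0<|\Delta t_{j_0}|Q<Z$, the shift is an injective function of the relevant
coordinates of $v_{p-j_0},\dots,v_{i'-j_0}$. When these are uniform,
\eqref{eq:orth} fails with probability at most
$(Z/Q)^{R2^L}\cdot2\gamma^2h^{40}\le\gamma$.

Call $(b,v)$ \emph{bad} if, for some $j_0$, at most $K$ nodes $b'$ are aligned
with $b$ with first difference $j_0$, and one of them violates~\eqref{eq:orth}.
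The number of these nodes depends only on $b$ and $v_1,\dots,v_{p-1-j_0}$. So for
each $b$, at most an $hK\gamma$ fraction of $\cV$ is bad. A violation
of~\eqref{eq:orth} on a good line yields a bad pair. A pair $(b,v)$ lies on at
most $\rho^{p-1-h}$ lines of the $c$-th type, and a good line has at most $K$
leaves. Since $N_{p-1}\le\bar N\rho^{h-p+1}$, at most $hK^2\gamma\bar N|\cV|$
members of $\cG$ are affected. By~\eqref{eq:dense} and $\gamma\le2^{-h^\eps}$,
this is a fraction $o(h^{-6})$.

\smallskip
\emph{Noise makes the line nonuniform.}
Condition on $(Y_{i_0},v,\lambda^c_{<p})$, which is a function of $(Y_{p-1},v)$.
Let $q_b$ be the conditional probability that $Y_{p-1}=b$, and let $m_p$ be the
number of $b$ with $q_b>0$. Since the line is good, $\sum_pm_p\le K$. Summing
over these $b$, put
\[
\Phi=\sum_bq_b\,\bar\mu_b^*,\qquad G=\sum_bg_b^*,\qquad
\kappa_p^2=\sum\bigl(\sqrt\Phi-\sqrt U\bigr)^2 .
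\]
Consider the true conditional law of $(\omega,\eta,\pi_ca_p)$. By Step~3, its
expected relative entropy with respect to $U$ is at most
$\sum_{j=p}^{i'}\beta_j^c$. By~\eqref{eq:bar} and convexity, its expected
relative entropy with respect to $\Phi$ is at most $I_p$. Hence
$\EE\kappa_p^2\le2I_p+2\sum_{j=p}^{i'}\beta^c_j$. A window has $L$ active
positions, so~\eqref{eq:budget} gives
\begin{equation}\label{eq:hell}
\sum_pI_p=O(\log^2h),\qquad\sum_p\EE\kappa_p^2=O(\log^2h).
\end{equation}

Suppose~\eqref{eq:orth} holds. Then $|\EE_UG|\le m_p\gamma$ and
$\EE_UG^2\le2m_p$. The identity
$\Phi-U=2\sqrt U(\sqrt\Phi-\sqrt U)+(\sqrt\Phi-\sqrt U)^2$ and the
Cauchy--Schwarz inequality give
\[
\EE_\Phi G\le3\kappa_p\sqrt{m_p}+\kappa_p^2m_p+m_p\gamma .
\]
If $q_b\ge4h^{-10}$, then $\Phi>4U$ at the points discarded in defining $F_b$.
The set $\{\Phi>4U\}$ has $\Phi$-measure at most $4\kappa_p^2$. So the total
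discarded part of $\Phi$ has mass at most $4\kappa_p^2+4m_ph^{-10}$. In
$\EE_\Phi G$, the terms that pair a node with its own test sum to
$\sum_bq_b\nu_b$. Bounding the other terms by~\eqref{eq:orth} and by the
discarded mass, we obtain
\[
\EE_\Phi G\ge\sum_bq_b\nu_b-4\kappa_p^2m_p-O(h^{-6}).
\]
As $\nu_b\le1$, the two bounds imply
$\sum_bq_b\nu_b\le8\kappa_p\sqrt{m_p}+O(h^{-6})$. Take expectations and sum over
$p$. By Cauchy--Schwarz and~\eqref{eq:hell},
$\sum_p\EE\,\nu_{Y_{p-1}}=O(\sqrt K\log h)$. Replacing $\bar\mu$ by $\mu^p$
changes this sum by at most $\sum_p\sqrt{2I_p}=O(\sqrt h\log h)$. This
proves~\eqref{eq:noise}.

\paragraph{Step 5: the contradiction.}
Take a window $(i,i']$ of epoch $l$, and put $J=(J_{i+1},\dots,J_{i'})$. Given
$Y_i$ and $v$, the node $Y_{i'}$ is equivalent to $J$ together with the $L$
points $a_p$. Reveal $J$ first, and then the $a_p$ in order:
\[
\HH(Y_{i'}\mid Y_i,v)=\HH(J\mid Y_i,v)
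+\sum_p\HH(a_p\mid Y_{p-1},v,J_p,\dots,J_{i'}).
\]
Given $(Y_{i_0},v,\lambda^1_{\le i})$, the node $Y_i$ has at most $K$ values. So
the first term is at least $\sum_j(\log|\cJ_j|-\beta_j^1)-\log K$, where $j$
ranges over the window. Lemma~\ref{lem:array}, applied to the laws $\mu^p_{b,v}$,
bounds the other terms. Since
$\sum_j\log|\cJ_j|+L(r-1)\log s=2^L\log(1/\rho)$, we get
\[
\HH(Y_{i'}\mid Y_i,v)\ge2^L\log\frac1\rho+LA-\log K-\sum_j\beta_j^1
-O(\log s)\sum_{p,c}\EE\,\noise_c(\mu^p_{Y_{p-1},v}).
\]
Our choice $A=3/\eps$ ensures that $LA-\log K\ge\log h$. Sum over the $h/(R2^L)$
windows, and use \eqref{eq:budget}, \eqref{eq:upper} and~\eqref{eq:noise}. After
dividing by $\log h$,
\[
\frac{h}{R2^L}=O(\sqrt K\log s)=O\bigl(h^{1-1.5\eps}\sqrt{\log h}\,\bigr).
\]
The left side is $\Omega(h^{1-\eps}/\log h)$, a contradiction. This proves
Lemma~\ref{lem:entropy} and Proposition~\ref{prop:tree}. \qed

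\section{Hitting lines by points}\label{sec:hit}

The second logarithmic factor comes from a hitting problem. Constant-factor
approximations for hitting lines are ruled out in~\cite{Hit}. We need a larger
gap, with some control of the coordinates, so we include a proof. The method is
to take random points in a grid and apply hypergraph containers. It comes from
the lower bounds for epsilon-nets for lines of Balogh and Solymosi~\cite{BS18},
Balogh and Samotij~\cite{BS20}, and Hoshen and Samotij~\cite{HS26}. We start with
a set cover reduction in the style of Lund and Yannakakis~\cite{LY94}.

\begin{lemma}\label{lem:vc}
One can construct a $k_0$-uniform hypergraph on $[N_0]$, with $k_0=O(h\log h)$
and $N\le N_0=N^{O(\log h)}$, that has a vertex cover of size $N_0/h$ in a
yes-instance, and none of size less than $N_0/100$ in a no-instance.
\end{lemma}

\begin{proof}
Use questions with $m=O(\log h)$ such that $\vartheta^m<h^{-3}$. Fix a pairwise
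independent family of $h^{O(1)}$ functions $f$ from the $6^m$ labels to $[h]$.
The vertices are the triples $(E,f,j)$ with $j\in[h]$. Put $k_0=6mh$. A $k_0$-set
is an edge if there is a question $(V,E,E')$ with this property: whenever
$a|_V=a'|_V$, the set contains $(E,f,f(a))$ or $(E',f,f(a'))$ for some $f$. A
proper coloring gives labels $a_E$, and the vertices $(E,f,f(a_E))$ form a cover.

Let $S$ be a cover with $|S|<N_0/100$. Call $E$ \emph{light} if at most a tenth
of its vertices are in $S$. At least $90\%$ of the tuples are light. Call a label
$a$ of $E$ \emph{popular} if $(E,f,f(a))\in S$ for at least half of the functions
$f$. If a light $E$ has $t\ge1$ popular labels, then Cauchy--Schwarz and pairwise
independence give $\frac14\le\frac h{10}(\frac1t+\frac1h)$. So $t\le h$.

Since $6^m2^{-3m}<1$, for each $E$ there are $3m$ functions such that every
unpopular $a$ has $(E,f,f(a))\notin S$ for one of them. Suppose a question had no
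popular labels with $a|_V=a'|_V$. Take the vertices outside $S$ that belong to
these functions for $E$ and for $E'$. They could be extended to an edge disjoint
from $S$, which is impossible. So uniformly random popular labels agree with
probability at least $0.8h^{-2}$. In a no-instance this
contradicts~\eqref{eq:raz}.
\end{proof}

We use the container theorem of Campos and Samotij~\cite[Theorem~A]{CS24}. Given
a $k_0$-uniform hypergraph on a set $\Gamma$ and $0<p_0\le1/(8k_0^2)$, it
provides subsets of $\Gamma$, called containers, with the following properties.
They are indexed by subsets of $\Gamma$ of size at most $8k_0^2p_0|\Gamma|$.
Every independent set lies in a container. For each container $\Gamma'$ there is
a family $\mathcal F$ of sets of size at least $2$, with
$\sum_{F\in\mathcal F}p_0^{|F|}\le p_0|\Gamma'|$, such that every edge inside
$\Gamma'$ contains a member of $\mathcal F$.

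A \emph{crossing} is a point that lies on at least two lines of a given family.

\begin{proposition}\label{prop:hit}
Let $\cE$ be a set of nonzero rational vectors in $\RR^2$ of moderate size. One
can construct a moderate number $\tau\ge1$ and a set $\cH$ of lines
$\zeta\mapsto a+\zeta w$, with $a,w\in\ZZ^2$ of moderate norm, such that:
\begin{itemize}\itemsep0pt
\item[\rm(i)] In a yes-instance, some set of at most $2\tau/h$ integer points,
with heights in $[N_0]$, meets all lines.
\item[\rm(ii)] In a no-instance, a set that meets all lines has more than
$\tau h^{-\eps}$ crossings or more than $\tau h^2$ points.
\item[\rm(iii)] There are $2^{o(h^{1+\eps})}$ slopes, and all crossings are
integer points. No nonzero difference of two slopes, or of two crossings at the
same height, is parallel to a vector of $\cE$.
\end{itemize}
\end{proposition}

\begin{proof}
We first work in $\RR^{d+1}$. Put $p=N_0^{-3}$, $d_1=\lceil4\log h\rceil$,
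$d_2=\lceil2k_0\log(1/p)\rceil$, and $d=d_1+d_2=o(h^{1+\eps})$. Let
$\Xi=[N_0d]^{d_1}\times[N_0d^2]^{d_2}$. The \emph{ground lines} are
$\zeta\mapsto x+\zeta w$ with $x\in\Xi$ and $w\in\{0,1\}^d$. Their number is
moderate. The first $d_1$ bits of $w$ give the \emph{class} of a line.

Let $\Gamma$ be the set of integer points on ground lines with heights in
$[N_0]$. Define $\Gamma^+$ similarly, with heights in $[-N_0d,N_0d]$. Then
$|\Gamma|=\Theta(N_0|\Xi|)$ and $|\Gamma^+|\le N_0^{O(1)}|\Gamma|$. Ground lines
meet only at integer points, and lines of different classes meet only in
$\Gamma^+$.

Put $\tau=p|\Gamma|$, and sample each point of $\Gamma$ with probability $p$.
Keep a ground line if the heights of its sampled points include an edge of the
hypergraph of Lemma~\ref{lem:vc}. The sampled points whose heights lie in a
vertex cover meet all kept lines. So (i) follows from the Chernoff bound.

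For (ii), fix a class and a set $S$ of at most $\tau$ points. Define a hypergraph
on $\Gamma$ as follows. A $k_0$-set is an edge if it lies on a ground line of
this class that avoids $S$, and its heights form an edge in
Lemma~\ref{lem:vc}. If $S$ meets all kept lines of the class, then the sample is
independent. The container theorem with $p_0=p^2$ gives $e^{o(\tau)}$ containers.

Two points determine a line. So a container $\Gamma'$ contains edges on at most
$p^{2-2k_0}|\Gamma|$ lines, which is a fraction $o(1)$ of the $2^{d_2}|\Xi|$
lines of the class. The set $S$ meets a fraction at most $|S|/|\Xi|=o(1)$ of
them. On each remaining line, the heights of the points of
$\Gamma\setminus\Gamma'$ form a vertex cover. A point lies on at most one line of
each slope. Hence $|\Gamma\setminus\Gamma'|\ge N_0|\Xi|/200$, and the sample lies
in $\Gamma'$ with probability $e^{-\Omega(\tau)}$. Consequently $S$ meets all
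kept lines of the class with probability $e^{-\Omega(\tau)}$.

Now take a union bound over the classes, and over all $S$ made of at most
$\tau h^{-\eps}$ points of $\Gamma^+$ and at most $\tau h^{-2}$ arbitrary points.
The set of ground lines through a point is specified by at most two of them. So
the logarithm of the number of cases is
$O(\tau h^{-\eps}\log N_0+\tau h^{-1+2\eps})=o(\tau)$.

Suppose some set violates (ii). Its points on kept lines of two different classes
are crossings in $\Gamma^+$. Each of its other points serves at most one of the
$2^{d_1}\ge h^4$ classes. Some class is served by at most $\tau h^{-2}$ of these
other points, and the union bound has excluded this.

Finally, apply a random integer $2\times d$ matrix, with entries from a large
moderate range, to the horizontal coordinates. Consider integer vectors with
entries at most $4N_0d^2$ in modulus. By the Schwartz--Zippel lemma, linearly
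independent pairs of them remain independent, and no nonzero one is mapped to a
multiple of a vector of $\cE$. So distinct lines remain distinct, no new
crossings or concurrences arise, and (iii) holds.
\end{proof}

\section{TSPN for lines in $\RR^3$}\label{sec:tspn}

In this section we prove Theorem~\ref{thm:main}. We combine the two families so
that a copy of $\cL$ appears around every crossing of a greatly enlarged copy of
$\cH$.

\paragraph{Construction.}
Take $\cL$, $P$ and $W$ from Proposition~\ref{prop:tree}. Let
$\cM=P^{-1}\ZZ^2\cap[-2N_0,2N_0]^2$; it contains all slopes of $\cL$. Let $\cE$
be the set of nonzero differences in $\cM$, and take $\cH$ and $\tau$ from
Proposition~\ref{prop:hit}.

Consider the lines through the origin of $\RR^2$ spanned by a vector of $\cE$ or
by a nonzero difference of slopes of $\cH$. Choose a set $\cZ$ of
$\lceil W^{0.7}\rceil$ integer points in $[0,W^{1.72}]^2$ whose nonzero
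differences are at distance at least $W^{1.015}$ from all these lines. A greedy
choice works, because it excludes only $W^{0.7+1.015+1.72+o(1)}=o(W^{3.44})$
points.

Put $\alpha=\lceil W^{1.01}\rceil$ and $\beta=\lceil W^{2.05}\rceil$. For every
$\lambda=(o,u)\in\cL$, $(a,w)\in\cH$, $m\in\cM$ and $z\in\cZ$, our instance
contains the line
\begin{equation}\label{eq:final}
\zeta\ \mapsto\ o+\zeta u+\alpha\Bigl(a+\frac\zeta\beta\,w\Bigr)+\beta m+z .
\end{equation}
There are $n\le W^{2.1+o(1)}$ lines, with rational coefficients of $O(\log W)$
bits. For fixed $(\lambda,m,z)$ they form an affine copy of $\cH$. For fixed
$(a,w,m,z)$ they form a slightly sheared translate of $\cL$, which we call a
\emph{strand}. The translations by $\beta m$ let lines with different slopes $u$
share crossings. The translations by $z$ make the travel between crossings
negligible. Put $\Pi=W^{1.4}|\cM||\cZ|\ge W^{2.1}$.

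\begin{lemma}\label{lem:yes}
In a yes-instance there is a tour of length $O(\tau\Pi)$.
\end{lemma}

\begin{proof}
Let $(x,j)$ range over the points of Proposition~\ref{prop:hit}(i), let $m'$
range over $P^{-1}\ZZ^2\cap[-4N_0,4N_0]^2$, and let $z\in\cZ$. Translate the
network of Proposition~\ref{prop:tree}(i) by $(\alpha x+\beta m'+z,\ \beta j)$.
These networks have total length $O(\tau\Pi)$.

If $a+jw=x$ and $m'=m+ju$, then the line~\eqref{eq:final} passes within
$\alpha|w|/\beta\le1/W$ of the corresponding network. So connecting all lines
adds at most $n/W=o(\Pi)$. The set $\cZ$ has a tour of length
$O(W^{1.72}\sqrt{|\cZ|})=O(W^{2.07})$~\cite{Fe55}. Use a translate of it for each
of the $W^{o(1)}$ triples $(x,j,m')$, and join these translates by segments of
length at most $W^{2.05+o(1)}$. This adds $o(\Pi)$. Doubling the resulting
connected network gives a tour.
\end{proof}

\begin{lemma}\label{lem:no}
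In a no-instance every tour is longer than $\tau\Pi h^{2-5\eps}/10$.
\end{lemma}

\begin{proof}
Consider a \emph{piece}, that is, a curve of length at most $W$, and fix a point
$(\mathbf x,\zeta)$ on it. If the piece meets the line~\eqref{eq:final}, then
\begin{equation}\label{eq:near}
\mathbf x=\zeta u+\alpha(a+\zeta w/\beta)+\beta m+z+O(W).
\end{equation}
Call a slope $u$ of $\cL$ \emph{busy} if the piece meets lines with this $u$ in
two different strands. For two such lines,
\[
|\alpha(\Delta a+\zeta\Delta w/\beta)+\beta\Delta m+\Delta z|=O(W).
\]
Project orthogonally to $\Delta w$; if $\Delta w=0$, do not project. The terms
$\beta\Delta m$, $\Delta z$ and $\alpha\Delta a$ then either vanish or have sizes
$W^{2.05\pm o(1)}$, between $W^{1.015}$ and $2W^{1.72}$, and $W^{1.01\pm o(1)}$,
respectively. So all three vanish. By the choice of $\cE$ and $\cZ$, this means
that $\Delta m=\Delta z=0$ and that $\Delta a$ is a multiple of $\Delta w$.

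Thus the two lines of $\cH$ have a crossing $(x,j)$, and
$|\zeta/\beta-j|=O(W/\alpha)$. In particular $j$ is the integer nearest to
$\zeta/\beta$. Hence all strands met with slope $u$ have the same $m$, $z$ and
$x$. With $\zeta'=\zeta-\beta j=O(W^{2.04})$, equation~\eqref{eq:near} becomes
\begin{equation}\label{eq:busy}
\mathbf x=\zeta'u+\beta(m+ju)+z+\alpha x+O(W^{1+o(1)}).
\end{equation}

Say that the piece \emph{serves} $\lambda\in\cL$ if it meets a
line~\eqref{eq:final} with this $\lambda$. We claim that the served $\lambda$
with busy slopes form at most a $\delta W^{-0.4}$ fraction of $\cL$.

\emph{Case 1: there is only one busy slope.} The strands met with this slope have
distinct $w$. By Propositions~\ref{prop:tree}(iii) and~\ref{prop:hit}(iii), the
fraction is at most $2^{o(h^{1+\eps})}2^{-h^{1+\eps}}W^{-0.4}\le\delta W^{-0.4}$.

\emph{Case 2: there are at least two busy slopes.} Compare~\eqref{eq:busy} for
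any two of them. The term $\beta\Delta(m+ju)$ is zero or has norm at least
$\beta/P=W^{2.05-o(1)}$, so it is zero. Projecting orthogonally to
$\Delta u\in\cE$ gives $\Delta z=0$, and then $\Delta x=0$. It follows that
$|\zeta'|\le W^{1+o(1)}$. So one vector $(\beta(m+ju)+z+\alpha x,\ \beta j)$ is
common to all busy slopes. At the heights of the piece, each of the lines in
question differs from its $\lambda$, translated by this vector, by at most
$\alpha W^{1+o(1)}/\beta<1/P$. The claim follows from
Proposition~\ref{prop:tree}(ii).

A slope that is not busy is met in at most one strand. By
Proposition~\ref{prop:tree}(iii), the piece therefore serves an $O(W^{-0.4})$
fraction of $\cL$ altogether. For each $\lambda$, it does so with at most one
pair $(m,z)$.

Suppose now that a tour has length at most $\tau\Pi h^{2-5\eps}/10$. Cut it into
at most $\tau\Pi h^{2-5\eps}/(5W)$ pieces. Choose $(\lambda,m,z)$ uniformly at
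random, and consider the corresponding copy of $\cH$. The expected number of
pieces meeting it is $O(\tau h^{2-5\eps})$. The expected number meeting at least
two of its lines is at most $\delta\tau h^{2-5\eps}/5=\tau h^{-\eps}/5$. So for
some copy these numbers are at most $\tau h^2$ and $\tau h^{-\eps}$.

Replace each piece that meets two or more lines of this copy by their common
crossing. Replace each piece that meets one line by a point lying on that line
alone. The resulting set contradicts Proposition~\ref{prop:hit}(ii).
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Lemmas~\ref{lem:yes} and~\ref{lem:no} give a gap of $\Omega(h^{2-5\eps})$, while
$\log n=O(h^{1+4\eps})$. For large $N$ the gap exceeds $\log^{2-13\eps}n$. The
construction takes time $2^{\mathrm{polylog}\,N}$ and succeeds with probability
$1-o(1)$. An algorithm with ratio $\log^{2-13\eps}n$ would therefore distinguish
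yes-instances from no-instances in randomized quasi-polynomial time. Since $\eps$
is arbitrary, the theorem follows. \qed

\paragraph{Proof of Corollary~\ref{cor:flats}.}
As in~\cite{AKLV22}, replace each line by its product with $\RR^{k-1}$, inside
$\RR^{k+2}\subset\RR^d$. Orthogonal projection to $\RR^3$ shows that the optimum
is unchanged. For segments, clip the lines to the cube $[-W^3,W^3]^3$, which
contains the tour of Lemma~\ref{lem:yes}. \qed

\section{Conclusion}\label{sec:conclusion}

Under the assumption of Theorem~\ref{thm:main}, the least $c$ for which TSPN for
lines in $\RR^d$ has a polynomial-time $O(\log^cn)$-approximation is $c=2$, for
every $d\ge3$. In particular, the constant ratio asked for in~\cite{DT16} does
not exist. The following questions remain open.

\begin{itemize}\itemsep0pt
\item[(1)] Can a ratio $o(\log^2n)$, such as $O(\log^2n/\log\log n)$, be achieved
in polynomial time for lines in $\RR^3$?
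\item[(2)] Can the reduction be made deterministic?
\item[(3)] What is the best ratio for lines in $\RR^3$ with only $t$ distinct
directions, as a function of $t$?
\end{itemize}

\end{document}
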